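\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PRP}[THM]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\hP}{\hat{\mathbb{P}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Monotonicity for excited random walk\\
in five or more dimensions, and for weak excitement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The speed of excited random walk on $\Z^d$ is shown to be strictly increasing
over the whole parameter range $\beta\in[0,1]$ when $d\ge5$, and on a
neighbourhood of $\beta=0$ for every $d\ge2$. These statements were previously
known for $d\ge9$ and $d\ge8$ respectively.
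\end{abstract}

\section{Introduction}
This paper concerns \emph{excited random walk} (ERW), which leaves a site with a
bias of strength $\beta$ to the right on its first visit, and without bias on
later visits. Benjamini and Wilson \cite{BW} introduced the model. It is
ballistic when $d\ge2$ \cite{BW,K3,K2}, and B\'erard and Ram\'irez \cite{BR}
proved a law of large numbers and a central limit theorem. The speed is expected
to increase with $\beta$. The difficulty is that changing one step changes which
later visits are first visits.

Van der Hofstad and Holmes \cite{HH} used a lace expansion to prove strict
monotonicity on $[0,1]$ for $d\ge9$, and near $\beta=0$ for $d\ge8$. Pham
\cite{P1} gave another proof, by cut times, for large $d$ and for $d\ge8$ with
$\beta$ small. To our knowledge these thresholds have not been lowered since. In
\cite{P2}, Pham showed that the speed is smooth on $(0,1)$ for all $d\ge2$, and
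found its derivative at $0$ when $d\ne3$. Monotonicity near $0$, continuity of the
derivative at $0$, and the case $d=3$ were left open there.

\subsection{Main results}
Write $\theta(\beta,d)$ for the speed in the direction of the bias, and $G_d$ for
the Green's function of simple random walk on $\Z^d$.

\begin{THM}[Monotonicity for $d\ge5$]\label{thm:main}
If $d\ge5$ and $0\le\beta<\beta'\le1$, then
\[
\theta(\beta',d)-\theta(\beta,d)\ge\frac{\beta'-\beta}{16d}.
\]
\end{THM}

\begin{THM}[Monotonicity for weak excitement]\label{thm:small}
For every $d\ge2$, the speed is strictly increasing on some interval
$[0,\beta_0(d)]$ with $\beta_0(d)>0$. Moreover, as $\beta\downarrow0$,
\[
\frac{\partial\theta}{\partial\beta}(\beta,d)\sim\frac{\theta(\beta,d)}{\beta}\sim
\begin{cases}
\dfrac{\pi}{4\log(1/\beta)}, & d=2,\\[2ex]
\dfrac{1}{d\,G_d(0)}, & d\ge3.
\end{cases}
\]
\end{THM}

Theorem \ref{thm:small} settles the three questions from \cite{P2} mentioned
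above. We do not make $\beta_0(d)$ explicit, and we do not prove monotonicity on
all of $[0,1]$ for $d=2,3,4$.

To fix notation, let $X_0=0,X_1,\dots$ be the walk and $X^1_n=X_n\cdot e_1$ its
\emph{level}. Time $n$ is \emph{fresh} if $X_n\notin\{X_0,\dots,X_{n-1}\}$. Let
$f_n$ be the indicator of this event, and let $R_n=\sum_{k<n}f_k$ be the range.
Given the past, $X_{n+1}-X_n$ equals the unit lattice vector $e$ with probability
$(1+\beta f_n\,e\cdot e_1)/(2d)$. Thus
\[
M_n=X^1_n-\beta R_n/d
\]
is a martingale with bounded increments. By \cite{BR}, for $d\ge2$ and $\beta>0$
we have $X^1_n/n\to\theta>0$ almost surely. Hence $R_n/n\to\rho$, where
$\theta=\beta\rho/d$. Of course $\theta(0,d)=0$.

\section{An overview of the proofs and the coupling}\label{sec:overview}
We use the coupling with simple random walk from \cite{BW}. Let $\xi_n$ be uniform
on the $2d$ unit vectors and $U_n$ uniform on $[0,1]$, all independent. Put
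$S_n=\sum_{k<n}\xi_k$, and let $\F_n$ be generated by $(\xi_k,U_k)_{k<n}$. Call
$n$ \emph{marked} if $\xi_n=-e_1$ and $U_n\le\beta$. Then ERW is given by
\[
X_{n+1}=X_n+\xi_n+2f_n1_{\{n\text{ marked}\}}e_1 .
\]
In particular, for $s\le t$,
\begin{equation}\label{e:couple}
X_t-X_s=S_t-S_s+2je_1\quad\text{with}\quad
0\le j\le\#\{\text{marked times in }[s,t)\}.
\end{equation}
So $X_t=X_s$ forces $S_t-S_s$ into the half-line
$\Lambda=\{0,-2e_1,-4e_1,\dots\}$. The same observation underlies the tan points
of \cite{BW}.

\paragraph{Regeneration.}
We recall the renewal structure of \cite{SZ,BR}, for $d\ge2$ and $\beta>0$. Let
$T_k$ be the hitting time of level $k$. Call $k\ge0$ a \emph{regeneration level}
if $X^1_n\ge k$ for all $n\ge T_k$, and let $\sigma_k$ be the hitting time of the
first regeneration level that is at least $k$. From time $T_k$ until it drops below
level $k$, the walk is a translated copy of ERW, independent of $\F_{T_k}$. One
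has $u=\mP(T_{-1}=\infty)>0$, and the pieces of path between successive
regeneration times are i.i.d.\ and independent of the path up to $\sigma_0$.

We call these pieces \emph{blocks}. A block starts at $0$, has no negative levels,
ends on first reaching some level $\Delta\ge1$, and contains a step from level $k$
to level $k-1$ for every $0<k<\Delta$. Let $\tau$ be its duration and $R$ the
number of sites from which it departs. Let $\eta_x$ be the first coordinate of its
first step from such a site $x$. The law of a block $\omega$ is that of the first
block given $T_{-1}=\infty$. The factors $u$ cancel, leaving
\begin{equation}\label{e:block}
\hP(\omega)=(2d)^{-\tau}\prod_x(1+\beta\eta_x),\qquad
\theta=\frac{\hE\Delta}{\hE\tau},\qquad \rho=\frac{\hE R}{\hE\tau}.
\end{equation}

\paragraph{Strategy of the proof of Theorem \ref{thm:main}.}
Adding a mark at a fresh time moves the walker two units to the right, and may
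alter some later steps. It suffices to show that on average fewer than one later
step is altered. Each alteration ends a chain of overlapping loops, much like a
lace in \cite{HH}. There, loops are estimated by discarding the first coordinate.
We retain the half-line constraint, and bound all chains at once by a
superharmonic function. This function is built in Section \ref{sec:green} and
applied in Section \ref{sec:diff}, and Section \ref{sec:pf1} concludes.

\paragraph{Strategy of the proof of Theorem \ref{thm:small}.}
We must show that $\beta\rho'/\rho\to0$. As in \cite{P2}, we write $\rho'$ as a
covariance between the range and the logarithmic derivative of the law of the
path, and use the Cauchy--Schwarz inequality. Section \ref{sec:regen} bounds the
regeneration times as $\beta\downarrow0$, and Section \ref{sec:range} bounds the
fluctuations of the range. For $d=2$ these bounds narrowly fail to suffice. In
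Section \ref{sec:score} we gain a power of $\log(1/\beta)$ by averaging over the
order of the departures from each site, and Section \ref{sec:pf2} concludes.

\section{Bounds on half-line Green's functions}\label{sec:green}
For $d\ge5$ and $x\in\Z^d$, let
\[
H_d(x)=\sum_{j\ge0}G_d(x+2je_1),\qquad L_d(x)=\sum_{j\in\Z}G_d(x+2je_1).
\]
Thus $H_d(x)$ is the expected number of visits to $\Lambda$ by simple random walk
from $x$. Writing $x=(x_1,z)$ with $z\in\Z^{d-1}$, and counting visits to the whole
axis, we have
\begin{equation}\label{e:line}
L_d(x)+L_d(x+e_1)=\tfrac{d}{d-1}G_{d-1}(z).
\end{equation}
Put $H=H_5$ and $L=L_5$. Let $P$ be the transition operator of simple random walk
on $\Z^5$, so that $PH=H-1_\Lambda$.

\begin{PRP}[A superharmonic weight]\label{prp:w}
There are functions $w,w^*:\Z^5\to[0,\infty)$ such that
\begin{align}
&w(y-x-e_1)\le w^*(x)\quad\text{for all }x\in\Z^5,\ y\in\Lambda,\label{e:w1}\\
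&w-Pw\ge1_\Lambda+\tfrac1{10}Hw^*,\label{e:w2}\\
&\kappa:=\sum_{j\ge0}Pw(2je_1)<0.77.\label{e:w3}
\end{align}
\end{PRP}

The proof needs two lemmas and the following published facts. Here
$p_t(\nu)=e^{-t}I_\nu(t)$, with $I_\nu$ the modified Bessel function.
\begin{itemize}
\item[(F1)] $G_4(0)<1.24$ and $1.156<G_5(0)<1.157$ \cite[Section 5.9]{Fi}, and
$G_d(0)$ decreases in $d$ \cite[Lemma C.1]{HS}.
\item[(F2)] $\sup_{t>0}\sqrt t\,p_t(0)=0.4688\ldots<0.47$ \cite{BCV}.
\item[(F3)] For each $t>0$, the function $s\mapsto p_t(\sqrt s)/p_t(0)$ is the
Laplace transform of a probability measure on $[0,\infty)$ \cite{HW,Yor}.
\end{itemize}

\begin{LEM}[Green's function estimates]\label{lem:green}
\leavevmode
\begin{itemize}
\item[(a)] $G_4(z)\le4/(12|z|^2-3)$ for $z\ne0$.
\item[(b)] $H(2je_1)\le1/(16(2j-1)^2)$ for $j\ge1$.
\item[(c)] $L(0)<1.238$, $H(2e_1)<0.041$, and $H_d(0)<1.197$ for all $d\ge5$.
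\end{itemize}
\end{LEM}

\begin{proof}
Decreasing functions of one random variable are positively correlated. So (F3)
gives $p_t(\sqrt s)p_t(\sqrt{s'})\le p_t(0)p_t(\sqrt{s+s'})$. Running the walk in
continuous time and using (F2),
\[
G_d(x)=d\int_0^\infty\prod_{i=1}^dp_t(|x_i|)\,dt
\le d\,(0.47)^{d-1}\int_0^\infty t^{-(d-1)/2}p_t(|x|)\,dt .
\]
We now use the classical Mellin transform
\[
\int_0^\infty t^{-s}p_t(\nu)\,dt
=\frac{2^{s-1}\Gamma(s-\frac12)\Gamma(\nu+1-s)}{\sqrt\pi\,\Gamma(\nu+s)},
\qquad \tfrac12<s<\nu+1.
\]
For $s=3/2$ it equals $\sqrt{2/\pi}/(\nu^2-\frac14)$, and (a) follows from
$4(0.47)^3\sqrt{2/\pi}<1/3$. For $s=2$ it equals $1/(\nu^3-\nu)$. As
$5(0.47)^4<1/4$, for $n\ge2$ we get
\[
G_5(ne_1)\le\frac1{4(n^3-n)}\le\frac1{16}\Big(\frac1{(n-1)^2}-\frac1{(n+1)^2}\Big).
\]
Summing over even $n\ge2j$ gives (b).

Finally, $L_d(e_1)\ge2G_d(e_1)=2G_d(0)-2$. By \eqref{e:line},
\[
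L_d(0)\le\tfrac d{d-1}G_{d-1}(0)+2-2G_d(0),\qquad
H_d(0)=\frac{L_d(0)+G_d(0)}2\le\frac{\frac d{d-1}G_{d-1}(0)+2-G_d(0)}2 .
\]
For $d=5$, insert (F1) and use $H(2e_1)=H(0)-G_5(0)$. For $d\ge6$, the last
expression is at most $(1.2\cdot1.157+1)/2<1.197$.
\end{proof}

Define $\psi(0)=1$ and $\psi(z)=\frac34(1+|z|^2)^{-1/2}$ for
$z\in\Z^4\setminus\{0\}$. We also view $\psi$ as a function of $(x_1,z)\in\Z^5$.

\begin{LEM}[A Hardy-type inequality]\label{lem:hardy}
We have $(P\psi/\psi)^{1/3}\le1-G_4(z)/15$ for all $z$, and
$(P\psi)^{1/3}<0.855$ at $z=0$.
\end{LEM}

\begin{proof}
At $z=0$ we have $P\psi=\frac15+\frac3{5\sqrt2}<0.855^3$, which gives both claims.
For $z\ne0$, write $P\psi/\psi=1-\frac45\delta(z)$, where $1-\delta(z)$ is the
average of $\psi(z')/\psi(z)$ over the eight neighbours $z'$ of $z$. By concavity
of the cube root, it suffices to show that $\delta\ge G_4/4$.

Up to symmetry there are six points with $1\le|z|^2\le5$. They are treated in the
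table, whose last row uses $G_4(z)=G_4(0)-1$ for $|z|=1$ and Lemma
\ref{lem:green}(a) otherwise.
\[
\begin{array}{c|cccccc}
z&(1,0,0,0)&(1,1,0,0)&(1,1,1,0)&(1,1,1,1)&(2,0,0,0)&(2,1,0,0)\\ \hline
\delta\ge&0.07&0.08&0.05&0.04&0.028&0.028\\
G_4/4\le&0.06&1/21&1/33&1/45&1/45&1/57
\end{array}
\]
For $|z|^2\ge6$, put $m=|z|^2+2\ge8$, $y_i=4z_i^2/m^2$ and
$y=\sum_iy_i=4(m-2)/m^2$. The binomial series and the bound
$y^2/(1-y)\le16/m^2$ give
\begin{align*}
1-\delta(z)&=\sqrt{1-\frac1m}\;\frac18\sum_{i=1}^4\sum_\pm(1\pm\sqrt{y_i})^{-1/2}
\le\sqrt{1-\frac1m}\Big(1+\frac{3y}{32}+\frac{35}{512}\,\frac{y^2}{1-y}\Big)\\
&\le\Big(1-\frac1{2m}-\frac1{8m^2}\Big)\Big(1+\frac3{8m}+\frac{11}{32m^2}\Big)
\le1-\frac{4m-1}{32m^2}.
\end{align*}
Since $(4m-1)(12m-27)\ge32m^2$ for $m\ge8$, we obtain
$\delta(z)\ge1/(12|z|^2-3)\ge G_4(z)/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:w}]
We take a geometric mean of supersolutions, a standard device in the theory of
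Hardy inequalities (see \cite{DFP}). Set
\[
w(x)=1.38\,H(x)^{2/3}\psi(z)^{1/3},\qquad
w^*(x)=1.38\,L(x+e_1)^{2/3}\psi(z)^{1/3}.
\]
Then \eqref{e:w1} holds because $H\le L$, both $L$ and $\psi$ are even, and $L$ has
period $2e_1$. By H\"older's inequality,
\begin{equation}\label{e:holder}
Pw\le1.38\,(H-1_\Lambda)^{2/3}(P\psi)^{1/3}.
\end{equation}
By \eqref{e:line} and the inequality $a^{1/3}b^{2/3}\le2^{2/3}(a+b)/3$,
\begin{equation}\label{e:source}
\tfrac1{10}H(x)w^*(x)\le\tfrac1{10}L(x)^{1/3}L(x+e_1)^{2/3}w(x)
\le\tfrac1{15}G_4(z)w(x).
\end{equation}
Off $\Lambda$, these two bounds and Lemma \ref{lem:hardy} give \eqref{e:w2}. On
$\Lambda$ we have $z=0$ and $1\le H\le L(0)<1.238$, and they give
\[
w-Pw-\tfrac1{10}Hw^*\ge1.38\big(0.917\,H^{2/3}-0.855\,(H-1)^{2/3}\big).
\]
The bracket decreases in $H\in[1,1.238]$ and exceeds $0.728$ at $1.238$. As
$1.38\cdot0.728>1$, this proves \eqref{e:w2}.

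By Lemma \ref{lem:green}(b) and convexity,
$\sum_{j\ge2}H(2je_1)^{2/3}\le\frac12\,16^{-2/3}\int_2^\infty t^{-4/3}dt=\frac3{16}$.
So \eqref{e:holder} and Lemma \ref{lem:green}(c) yield
\[
\kappa\le1.38\cdot0.855\,\big(0.197^{2/3}+0.041^{2/3}+\tfrac3{16}\big)<0.77.
\qedhere
\]
\end{proof}

\section{The differentiation step}\label{sec:diff}
Let $d\ge5$. Define $X^{k,+}$ and $X^{k,-}$ by resetting $\xi_k=-e_1$ and declaring
$k$ marked or unmarked respectively, all other variables being unchanged. A
\emph{discrepancy} is a time at which these two walks take different steps. Let
$N_k$ be the number of discrepancies after time $k$.

The position $X_n$ is a function of $n$ independent symbols. The symbols ``marked''
and ``$-e_1$ and unmarked'' have probabilities $\beta/(2d)$ and $(1-\beta)/(2d)$, and
the other probabilities do not depend on $\beta$. If $f_k=0$, the two walks coincide.
If $f_k=1$, then $X^{k,+}$ gains $2e_1$ at time $k$, and each later discrepancy
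changes the difference by $\pm2e_1$. As in Russo's formula, the product rule
therefore gives
\begin{equation}\label{e:russo}
\frac{\partial}{\partial\beta}\mE X^1_n
=\frac1{2d}\sum_{k<n}\mE\big[(X^{k,+}_n-X^{k,-}_n)\cdot e_1\big]
\ge\frac1d\Big(\mE R_n-\sum_{k<n}\mE[f_kN_k]\Big).
\end{equation}
In this section a bar denotes projection onto the first five coordinates, and
$\bar A_k=\{\bar X_0,\dots,\bar X_k\}$.

\begin{LEM}[Recursive bound on discrepancies]\label{lem:chain}
For every $k\ge0$,
\[
\mE[N_k\mid\F_k]\le\frac\beta{10}\sum_{y\in\bar A_k}w(\bar X_k-y-e_1).
\]
\end{LEM}

\begin{proof}
Let $t_0<t_1<\cdots$ be the times $t>k$ with $\bar\xi_t\ne0$, and let
$W_i=\sum_{j<i}\bar\xi_{t_j}$. Call $i$ marked if $t_i$ is marked. Then $W$ is a
simple random walk on $\Z^5$. Its steps, together with their marks, are i.i.d.\ and
independent of $\F_k$. A step is marked with probability $p=\beta/10$, and it then
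equals $-e_1$.

A \emph{chain} of length $l$ from $x\in\Z^5$ is a sequence
\[
0\le a_2\le i_1<a_3\le i_2<\dots<a_l\le i_{l-1}<i_l
\]
(a single $i_1\ge0$ when $l=1$) such that $i_1,\dots,i_l$ are marked,
$x+W_{i_1}\in\Lambda$, and $W_{i_j}-W_{a_j}\in\Lambda$ for $2\le j\le l$.

Every discrepancy after $k$ is marked, so it equals some $t_i$. We claim that $i$
ends a chain from $\bar X_k-y-e_1$, for some $y\in\bar A_k$, in which every $t_{i_j}$
is a discrepancy. We argue by induction on $i$. At time $t_i$ exactly one of the two
walks is at a site it has visited before, at time $s$ say. If $s\le k$, then
\eqref{e:couple} gives $\bar X_k-\bar X_s-e_1+W_i\in\Lambda$, so $i$ is a chain of
length one.

If $s>k$, let $a=\min\{j:t_j\ge s\}$. Then $W_i-W_a\in\Lambda$ by \eqref{e:couple}.
There is a discrepancy in $[s,t_i)$, since otherwise both walks would close the same
loop. Let $t_{i'}$ be the first one, so that $a\le i'<i$. In the chain ending at
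$i'$, all earlier discrepancies precede $s$, and so have index less than $a$. That
chain can therefore be extended by $a$ and $i$. This proves the claim.

Let $\chi_l(x)$ be the expected number of chains from $x$ of length at most $l$, with
$\chi_0=0$. The Markov property at step $i_1+1$ gives
\[
\chi_{l+1}(x)=p\,\mE\sum_{i\ge0}1_\Lambda(x+W_i)
\Big(1+\sum_{a=0}^i\chi_l(W_i-W_a-e_1)\Big).
\]
Suppose that $\chi_l\le pw$. When $x+W_i\in\Lambda$, \eqref{e:w1} bounds the inner
summand by $pw^*(x+W_a)$. Sum over $i\ge a$ first, and then use $p\le1/10$ and
\eqref{e:w2}. This gives
\[
\chi_{l+1}\le p\sum_{a\ge0}P^a(1_\Lambda+pHw^*)\le p\sum_{a\ge0}P^a(w-Pw)\le pw .
\]
Hence $\chi_l\le pw$ for all $l$, and the lemma follows from the claim.
\end{proof}

We next sum over $k$. Only fresh times contribute to \eqref{e:russo}, and we make use
of the drift that each of them carries.

\begin{LEM}[Bound on the total number of discrepancies]\label{lem:total}
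For all $n\ge1$, we have $\sum_{k<n}\mE[f_kN_k]\le\kappa\,(n+d/5)$.
\end{LEM}

\begin{proof}
Let $\Psi(x)=\sum_{j\ge0}w(x+2je_1)$. Then $\Psi\ge P\Psi$ and $P\Psi(0)=\kappa$. A
nonnegative superharmonic function that is finite somewhere is finite everywhere, so
$\Psi$ is finite. Moreover, $\Psi(x-e_1)-\Psi(x+e_1)=w(x-e_1)$. Fix $y\in\Z^5$ and put
$Y_k=\bar X_k-y$ and $q=5/d$. Then
\[
\mE[\Psi(Y_{k+1})-\Psi(Y_k)\mid\F_k]
=-q(\Psi-P\Psi)(Y_k)-q\,\frac\beta{10}f_k\,w(Y_k-e_1).
\]
Let $s$ be the first time at which $Y_s=0$. On $\{s<\infty\}$, the process $Y$ then
stays at $0$ for an expected time $1/q$. Summing over $k\ge s$ and using $\Psi\ge0$,
we get
\[
q\,\mE\Big[\frac\beta{10}\sum_{k\ge s}f_k\,w(Y_k-e_1)\Bigm|\F_s\Big]
\le\Psi(0)-(\Psi-P\Psi)(0)=\kappa .
\]
Now sum over those $y$ for which $s<n$. By Lemma \ref{lem:chain},
$\sum_{k<n}\mE[f_kN_k]\le(\kappa/q)\,\mE|\bar A_{n-1}|$, and
$\mE|\bar A_{n-1}|\le1+qn$.
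\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf1}
By \eqref{e:couple}, given $\F_s$, the expected number of visits to $X_s$ from time
$s$ onwards is at most $H_d(0)$. Every time before $n$ is spent at a site discovered
before $n$, so $n\le H_d(0)\,\mE R_n$. Insert this and Lemma \ref{lem:total} into
\eqref{e:russo}, and use Lemma \ref{lem:green}(c) and \eqref{e:w3}. For all
$\beta\in[0,1]$,
\[
\frac1n\,\frac{\partial}{\partial\beta}\mE X_n^1
\ge\frac1d\Big(\frac1{1.197}-0.77\Big)-\frac1{5n}\ge\frac1{16d}-\frac1{5n}.
\]
Integrate from $\beta$ to $\beta'$ and let $n\to\infty$. Since
$\mE X^1_n/n\to\theta$ by bounded convergence, the theorem follows. \qed

\section{Bounds on regeneration times}\label{sec:regen}
From now on $d\ge2$ is fixed, $\beta>0$ is small, and
\[
\lambda=\log(1/\beta),\qquad r=\lambda/\beta,\qquad
J=\lceil\lambda r\rceil,\qquad \sigma=\sigma_J .
\]
Constants $c,C$ never depend on $\beta$, and we omit harmless integer parts. We write
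$Y\prec b$ if $\|Y\|_p=O(\lambda^\eps b)$ as $\beta\downarrow0$, for all $p\ge1$ and
$\eps>0$. An event is \emph{typical} if it fails with probability $O(\lambda^{-K})$
for every $K$.

Two elementary facts will be used repeatedly. First, if $Y\prec b$, then
$\{|Y|\le\lambda^\eps b\}$ is typical for every $\eps>0$. The converse holds whenever
$Y\prec\lambda^Kb$ for some $K$. Second, if a random time $T$ satisfies $T\prec b$
with $b\ge1$, then $\max_{n\le T}|M_n|\prec\sqrt b$. To see this, split according to
the dyadic size of $T$, and use the Azuma and Cauchy--Schwarz inequalities.

\begin{PRP}[Size of the regeneration window]\label{prp:regen}
We have $\sigma\prec\lambda r^2$ and $R_\sigma\prec r^2$.
\end{PRP}

Our tool is the logarithmic potential of the visited set. Qin \cite{Qin} used this
potential to find the range of a planar balanced excited walk. Let a hat on a site
denote projection onto the first two coordinates. Let $a\ge0$ be $d/2$ times the
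potential kernel of $\Z^2$. By \cite[Section 4.4]{LL}, $a(0)=0$ and
\begin{gather*}
\frac1{2d}\sum_{|e|=1}a(x+\hat e)=a(x)+1_{\{x=0\}},\qquad
|a(x+\hat e)-a(x)|\le\frac C{1+|x|},\\
a(x)=\frac d\pi\log(1+|x|)+O(1).
\end{gather*}
Put $A_n=\{\hat X_0,\dots,\hat X_n\}$, so that $|A_n|\le R_n+1$, and define
\[
\Phi_n=\sum_{y\in A_n}a(\hat X_n-y),\qquad
B_n=\max_{x\in\Z^2}\sum_{y\in A_n}\frac1{1+|x-y|}.
\]
Because $a(0)=0$, we have $\Phi_{n+1}=\sum_{y\in A_n}a(\hat X_{n+1}-y)$. Therefore
\begin{equation}\label{e:Phi}
\mE[\Phi_{n+1}-\Phi_n\mid\F_n]=1+O(\beta f_nB_n),\qquad
|\Phi_{n+1}-\Phi_n|\le CB_n .
\end{equation}
Since $A_n$ is a connected subset of $\Z^2$, also
\begin{equation}\label{e:crude}
B_n\le C|A_n|^{1/2},\qquad 0\le\Phi_n\le C|A_n|\log(2|A_n|).
\end{equation}

\begin{LEM}[Escape estimates]\label{lem:escape}
Let $T\le\beta^{-2}$ be a stopping time.
\begin{itemize}
\item[(a)] For $V\ge2$, let $\zeta_V=\min\{n:R_n\ge V\}$ and
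$t_V=V\log V+\beta V^{3/2}$. Then
$\mP(\zeta_V>T+n\mid\F_T)\le2e^{-cn/t_V}$.
\item[(b)] Let $\mathcal L$ be the largest $n\ge0$ with
$X^1_{T+n}-X^1_T\le\frac r{8d}(n/r^2)^{3/5}$. Then
$\mP(\mathcal L\ge sr^2\mid\F_T)\le C\exp(-cs^{1/10})$ for $s\ge1$.
\end{itemize}
\end{LEM}

\begin{proof}
There are at most $V+1$ fresh times before $\zeta_V$. So optional stopping in
\eqref{e:Phi}, with \eqref{e:crude}, gives $\mE[(\zeta_V-T')^+\mid\F_{T'}]\le Ct_V$
for every bounded stopping time $T'$. Iterating Markov's inequality gives (a).

For (b), take $V=s^{3/5}\lambda\beta^{-2}$, so that $t_V\le Cs^{9/10}r^2$. By (a),
outside an event of conditional probability $2\exp(-cs^{1/10})$,
\[
\frac\beta d(R_{T+n}-R_T)\ge\frac\beta d(V-\beta^{-2})\ge\frac r{2d}s^{3/5}
\quad\text{for all }n\ge sr^2 .
\]
In that case, the inequality defining $\mathcal L$ can hold for some
$n\in[sr^2,2sr^2]$ only if $M_{T+n}-M_T\le-\frac r{4d}s^{3/5}$. By Azuma's maximal
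inequality, this has conditional probability at most $\exp(-cs^{1/5})$. Now replace
$s$ by $2^js$ and sum over $j\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:regen}]
Let $k_0=\lfloor1/\beta\rfloor$ and $1\le k\le k_0$. By \eqref{e:couple}, $X^1$ lies
below the walk in which every marked step is reversed, whose steps are $\pm1$ with
probabilities $(1\pm\beta)/(2d)$. By the gambler's ruin formulas, that walk reaches
$k$ before $-1$ with probability at most $C/k$, and it reaches one of the two in mean
time at most $Ck$. Hence
\begin{equation}\label{e:ruin}
\mP(T_k\wedge k^2<T_{-1})\le C/k .
\end{equation}
We apply Lemma \ref{lem:escape}(b) with $T=T_{k_0}\wedge k_0^2$. Note that
$\mP(T<T_{-1})\le C\beta$, and that $T_{-1}\le T+\mathcal L$ on
$\{T<T_{-1}<\infty\}$.

Let $m=\lambda^{2\eps}r^2$. Since $X^1\ge S\cdot e_1$, we have
$\mP(T_{-1}>2m)\ge cm^{-1/2}$. Thus, for small $\beta$,
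\begin{equation}\label{e:u}
u\ge cm^{-1/2}-C\beta\exp(-c\lambda^{\eps/5})\ge c'\lambda^{-\eps}/r .
\end{equation}

On $\{T_{-1}<\infty\}$, let $h=1+\max_{n<T_{-1}}X_n^1$. If $h>k_0$, then $T<T_{-1}$,
and $X^1$ descends by $h$ within $[T,T+\mathcal L]$. By \eqref{e:couple}, it follows
that $h\le2\max_{n\le\mathcal L}|S_{T+n}-S_T|$. Given $\F_T$, the $j$th moment of this
maximum is at most $C_jr^j$, by Lemma \ref{lem:escape}(b) and the dyadic argument
above. Using \eqref{e:ruin} for $h\le k_0$, we obtain
\[
\mE[h^j;T_{-1}<\infty]\le C_j\sum_{k=1}^{k_0}k^{j-2}+C_j\beta r^j
\le C_j'\lambda r^{j-1}\qquad(j\ge1).
\]

If $T_{-1}<\infty$, then $h$ is the next candidate for a regeneration level, and the
attempt there is independent of the past. So $Y=X^1_{\sigma_0}$ is a geometric sum of
independent copies of $h$ conditioned on $T_{-1}<\infty$. For the same reason,
$X^1_\sigma-J$ has the law of $Y$. Conditioning on the first attempt gives
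\[
u\,\mE Y^p=\sum_{j=1}^p\binom pj\,\mE[h^j;T_{-1}<\infty]\;\mE Y^{p-j}.
\]
By \eqref{e:u} and induction on $p$, we get $\mE Y^p\le C_p(\lambda^{1+\eps}r)^p$.
Hence $X^1_\sigma\prec\lambda r$.

Lemma \ref{lem:escape}(b), now with $T=0$, gives
$\sigma\le\mathcal L+Cr^2(X^1_\sigma/r)^{5/3}\prec\lambda^{5/3}r^2$. Therefore
$M_\sigma\prec\lambda^{5/6}r$, and
$R_\sigma=(d/\beta)(X^1_\sigma-M_\sigma)\prec r^2$. Finally, take
$V=\lambda^\eps r^2$, so that $t_V\le C\lambda^{1+3\eps/2}r^2$. By Lemma
\ref{lem:escape}(a), the event $\{\sigma\le\zeta_V\le\lambda^{1+2\eps}r^2\}$ is
typical. Thus $\sigma\prec\lambda r^2$.
\end{proof}

\section{Bound on the fluctuations of the range}\label{sec:range}
Let $\rho_0=\pi/(2\lambda)$ if $d=2$, and $\rho_0=1/G_d(0)$ if $d\ge3$. Define
\[
D=\max_{n\le\sigma}|R_n-\rho_0n| .
\]

\begin{PRP}[Growth of the range]\label{prp:range}
We have $D\prec r^2/\lambda$ if $d=2$, and $D\prec r^2/\lambda^3$ if $d\ge3$.
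\end{PRP}

Since $D\le\sigma\prec\lambda r^2$, it is enough to prove these bounds on typical
events, up to arbitrarily small powers of $\lambda$. Put $\ell=\beta^{-1/2}$.

\begin{proof}[Proof for $d\ge3$]
Let $N=\lambda^2r^2$, so that $\sigma\le N$ is typical. Given $\F_s$, the next
$m\le\beta^{-2}$ steps have a density with respect to simple random walk whose sixth
moment is at most $(1+C\beta^2)^m\le C$. H\"older's inequality then gives
$\mP(X_{s+m}=y\mid\F_s)\le C(m^{-3/2})^{5/6}$ for all $y$. Consequently,
\[
\mP(X_t=X_s)\le C\big((t-s)\wedge\beta^{-2}\big)^{-5/4}\qquad(s<t).
\]
For $\ell\le t\le N$, let $g_t$ be the indicator that
$S_t\notin\{S_{t-\ell},\dots,S_{t-1}\}$. If $f_t\ne g_t$, then either $[t-\ell,t)$
contains a mark or $X_t=X_s$ for some $s<t-\ell$. So
\[
\mP(f_t\ne g_t)\le\beta\ell+C\ell^{-1/4}+CN\beta^{5/2}\le C\beta^{1/8}.
\]
The $g_t$ are $\ell$-dependent, with mean $\rho_0+O(\ell^{-1/2})$. Hence
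$\mE|R_n-\rho_0n|\le C\beta^{1/8}N$ for $n\le N$. Apply Markov's inequality at the
multiples of $\beta^{1/32}N$. This shows that
$\max_{n\le N}|R_n-\rho_0n|\le2\beta^{1/32}N$ with probability $1-O(\beta^{1/16})$,
which is more than we need.
\end{proof}

\begin{proof}[Proof for $d=2$]
Fix $\eps\in(0,1/10)$, and put $\gamma=\lambda^\eps$, $N=\gamma\lambda r^2$ and
$m=\gamma^6r^2$. Cover $[0,N]$ by at most $\lambda$ consecutive \emph{periods} of
length $m$. Let $Z$ be the second coordinate of $X$, which is a lazy simple random
walk. Let $\mathcal M$ be the martingale part of $\Phi$. The following events are
typical.
\begin{itemize}
\item[(i)] $\sigma\le N$, $R_\sigma\le\gamma r^2$ and $B_\sigma\le\gamma r$.
\item[(ii)] In each period, $M$ and $Z$ oscillate by at most $\gamma^4r$, and
$\mathcal M$, stopped when $B_n$ first exceeds $\gamma r$, oscillates by at most
$\gamma^5r^2$.
\item[(iii)] In each period, $Z$ spends time at most $\gamma^4r/\beta$ in any interval
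of length $1/\beta$.
\item[(iv)] Any $1/\beta$ consecutive times in these periods include at most
$C/(\beta\lambda)$ fresh times.
\end{itemize}
Indeed, (i) follows from Proposition \ref{prp:regen} and \eqref{e:crude}, and (ii)
from Azuma's inequality. For (iii), the time spent in a given interval of length
$2/\beta$ has mean at most $C\sqrt m/\beta$ from any starting point, and hence has
exponential tails on this scale. By (ii), only $O(\gamma^4\lambda)$ such intervals
per period need to be considered.

For (iv), cut time into pieces of length $\ell$. The number of fresh times in a piece
is at most the range of $S$ in that piece if it has no mark, and at most $\ell$
otherwise. These bounds are i.i.d., and their mean is at most $C\ell/\lambda$,
because the planar range has mean $O(\ell/\log\ell)$ \cite{DE}. By Hoeffding's
inequality, (iv) fails with probability at most $CN\exp(-c\ell/\lambda^2)$. We now
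work on (i)--(iv).

\emph{Step 1: the walk advances in every period.} Let $[s,t]$ be a period with
$t\le\sigma$, and let $R^*=R_t-R_s$. The function $x\mapsto\sum_{y\in A_s}a(x-y)$ is
$C\gamma r$-Lipschitz. Each new site contributes at most $C\lambda$ to $\Phi_t$, and
$|X_t-X_s|\le\beta R^*+2\gamma^4r$. Together with \eqref{e:Phi} and (ii), this gives
\[
m-C\gamma\lambda R^*-\gamma^5r^2\le\Phi_t-\Phi_s\le C\gamma\lambda R^*+C\gamma^5r^2 .
\]
Hence $\beta R^*\ge c\gamma^5r$, and so $X^1_t-X^1_s\ge c'\gamma^5r$. Within a period,
$X^1$ never descends by more than $\gamma^4r$. Therefore, up to time $\sigma$,
positions in periods $i$ and $j$ with $|i-j|\ge2$ are at distance at least $2|i-j|r$.

\emph{Step 2: $B_\sigma\le\gamma^7/\beta$.} Fix $x=(x_1,x_2)$. Let $i$ be a period in
which the walk, up to time $\sigma$, comes closest to $x$. By Step 1, it stays at
distance at least $|i-j|r$ from $x$ in any period $j$ with $|i-j|\ge2$. By (iv), the
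sites discovered in these periods contribute at most
\[
\frac{Cm}{\lambda r}\log\lambda=\frac{C\gamma^6\log\lambda}\beta
\]
to $\sum_{y\in A_\sigma}(1+|x-y|)^{-1}$. All sites within distance $1/\beta$ of $x$
together contribute at most $C/\beta$. The remaining sites contribute at most
\[
\sum_t\frac{2f_t}{\beta^{-1}+|Z_t-x_2|}
\le\frac C\lambda\sum_t\frac1{\beta^{-1}+|Z_t-x_2|}
\le\frac C\lambda\,\gamma^4r\log\lambda ,
\]
where $t$ runs over the periods $j$ with $|i-j|\le1$. The first inequality uses (iv),
and the fact that the denominator changes by a factor of at most $2$ over $1/\beta$
steps. The second uses (ii) and (iii). Adding the three bounds proves the claim for
small $\beta$.

\emph{Step 3: two evaluations of $\Phi_n$.} Stop $\mathcal M$ when $B_n$ first exceeds
$\gamma^7/\beta$. By Azuma's inequality, it is then typically bounded on $[0,N]$ by
$\gamma^8\sqrt N/\beta\le\gamma^8r^2$. Also $\beta R_\sigma B_\sigma\le\gamma^8r^2$. So
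\eqref{e:Phi} gives
\[
\Phi_n=n+O(\gamma^8r^2)\qquad(n\le\sigma).
\]
On the other hand, $A_\sigma$ has diameter at most $\lambda^3/\beta$, by (i) and (ii).
For $1/\beta\le|x|\le\lambda^3/\beta$ we have $a(x)=2\lambda/\pi+O(\log\lambda)$, while
$\sum_{|x|\le1/\beta}|a(x)-2\lambda/\pi|\le C\beta^{-2}$. As $|A_n|-R_n\in\{0,1\}$,
\[
\Phi_n=\frac{2\lambda}\pi R_n+O(\gamma r^2\log\lambda)\qquad(n\le\sigma).
\]
Comparing the two expressions shows that $D\le C\gamma^8r^2/\lambda$ is typical.
\end{proof}

\section{The differentiation step for weak excitement}\label{sec:score}
The number of blocks between $\sigma_0$ and $\sigma$ is a stopping time for the
sequence of blocks (given the path up to $\sigma_0$), and it is at most $J$. Its mean
is $\nu=Ju$, since each level is a regeneration level with probability $u$. Wald's
identities give $\nu\,\hE\tau^3\le\mE\sigma^3$ and
$\nu\,\hE\Delta=\mE[X^1_\sigma-X^1_{\sigma_0}]=J$, and then, by \eqref{e:block},
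\begin{equation}\label{e:wald}
\nu\,\hE R=\frac{dJ}\beta\ge r^2,\qquad
\nu\,\hE(R-\rho\tau)^2=\mE\big(R_\sigma-R_{\sigma_0}-\rho(\sigma-\sigma_0)\big)^2 .
\end{equation}

By Proposition \ref{prp:regen} and \eqref{e:u}, $\hE\tau^3$ is bounded on compact
subsets of some interval $(0,\beta_0)$ with $\beta_0\le1/2$. Hence
$\sum_\omega\tau^2\,\hP(\omega)$ converges locally uniformly there. We may thus
differentiate $\hE R$ and $\hE\tau$ once, and the identity
$\sum_\omega\hP(\omega)=1$ twice, term by term. With $s_x=\eta_x/(1+\beta\eta_x)$ and
$\Sigma=\sum_xs_x$, this shows that $\rho$ is continuously differentiable and that
\begin{equation}\label{e:score}
\rho'=\frac{\hE[(R-\rho\tau)\Sigma]}{\hE\tau},\qquad
\hE\Sigma^2=\hE\sum_xs_x^2 .
\end{equation}
The first identity is Pham's formula \cite{P2}.

Let $\mathcal G$ be the $\sigma$-field that records, for each site, how many steps the
block takes from it in each direction, and which direction is taken last. Both $R$ and
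$\tau$ are $\mathcal G$-measurable. In the formula for $\rho'$ we may therefore replace
$\Sigma$ by $\Sigma^*=\hE[\Sigma\mid\mathcal G]$.

\begin{LEM}[Averaging over the order of departures]\label{lem:best}
We have $\hE(\Sigma^*)^2\le4\,\hE R$. If $d=2$, then
$\hE(\Sigma^*)^2\le C\lambda^{-1/2}\,\hE R$.
\end{LEM}

\begin{proof}
We use the correspondence behind the BEST theorem \cite{AB}. List the departures of a
block from each site, and reorder each list arbitrarily, keeping its last entry in
place. Follow the new lists from $0$. By the balance of arrivals and departures, the
resulting path can halt only at the endpoint of the block, and the unused steps are
then balanced at every site. If a site had an unused step, its last step would be
unused, and so would the last step of the site it points to, and so on. Last steps
lead to the endpoint, whose only incoming step has been used. So all steps are used.
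By the description of blocks in Section \ref{sec:overview}, the new path is again a
block.

It follows from \eqref{e:block} that, given $\mathcal G$, the lists at different sites
are independent. At a site with at least two departures, the first is drawn from the
non-final ones, a step $e$ having weight $1+\beta\,e\cdot e_1$. Let $\mu_x$ be the
average first coordinate of the non-final departures from $x$, and let $\mu_x=\eta_x$
if there is only one departure. Then $\hE[s_x\mid\mathcal G]=\mu_x/(1+\beta\mu_x)$. By
conditional independence and \eqref{e:score},
\[
\hE(\Sigma^*)^2=\hE\Sigma^2-\hE\sum_x\operatorname{Var}(s_x\mid\mathcal G)
=\hE\sum_x\Big(\frac{\mu_x}{1+\beta\mu_x}\Big)^2\le4\,\hE\sum_x\mu_x^2 .
\]
This proves the first claim.

Now let $d=2$. Let $x(i)$ be the $i$th site discovered by the infinite walk, and define
$\mu_{x(i)}$ from all of its departures. Different blocks depart from disjoint sets of
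sites. So the law of large numbers and bounded convergence give
$\hE\sum_x\mu_x^2\le\hE R\,\sup_i\mE\mu_{x(i)}^2$.

Extend the list of departures from $x(i)$ by independent uniform steps. All entries
after the first are then i.i.d.\ uniform. By Doob's inequality for reversed
martingales, the supremum over $n\ge k$ of the squared average of the first $n$ entries
has mean at most $C/k$. Therefore
\[
\mE\mu_{x(i)}^2\le C/k+\mP\big(\text{fewer than $k$ returns to }x(i)\big).
\]
With probability at least $1-\beta\ell$, the walk follows $S$ for $\ell$ steps after
discovering $x(i)$. Planar simple random walk fails to return within $n$ steps with
probability $O(1/\log n)$ \cite{DE}. So the last probability in the display is at most
$\beta\ell+Ck/\log(\ell/k)$. Taking $k=\lceil\sqrt\lambda\rceil$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:small}}\label{sec:pf2}
By Wald's identity, \eqref{e:wald} and Proposition \ref{prp:range},
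\[
\Big|1-\frac{\rho_0}\rho\Big|=\frac{|\hE[R-\rho_0\tau]|}{\hE R}
\le\frac{2\,\mE D}{r^2}\longrightarrow0\qquad(\beta\downarrow0).
\]
Thus $\theta/\beta=\rho/d\sim\rho_0/d$, and $|\rho-\rho_0|\le C\rho_0\,\mE D/r^2$.
Using \eqref{e:wald} again,
\[
\beta\Big(\frac{\hE(R-\rho\tau)^2}{\hE R}\Big)^{1/2}
\le\frac\beta r\big(2\|D\|_2+|\rho-\rho_0|\,\|\sigma\|_2\big)
\le\frac{C\lambda\|D\|_2}{r^2}\Big(1+\frac{\rho_0\|\sigma\|_2}{r^2}\Big).
\]
By Propositions \ref{prp:regen} and \ref{prp:range}, for every $\eps>0$ the right hand
side is $O(\lambda^\eps)$ if $d=2$ and $O(\lambda^{\eps-1})$ if $d\ge3$. Now
\eqref{e:score}, the Cauchy--Schwarz inequality and Lemma \ref{lem:best} give, in every
dimension $d\ge2$,
\[
\frac{\beta|\rho'|}\rho
\le\beta\Big(\frac{\hE(R-\rho\tau)^2}{\hE R}\Big)^{1/2}
\Big(\frac{\hE(\Sigma^*)^2}{\hE R}\Big)^{1/2}=O(\lambda^{\eps-1/4}).
\]
Consequently $\partial\theta/\partial\beta=(\rho+\beta\rho')/d\sim\rho_0/d$, which is
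the asserted asymptotic formula. In particular the derivative is positive for all
small $\beta>0$. Since $\theta(0,d)=0<\theta(\beta,d)$, the speed is strictly
increasing on $[0,\beta_0(d)]$ for some $\beta_0(d)>0$. \qed

\end{document}
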